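\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\An}{\mathcal A}
\newcommand{\ms}{m_{\mathrm{soft}}}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}

\title{\bf Seesaw mechanism with gauged matter triality:\\ two Higgs doublets and canonical hypercharge normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the supersymmetric standard model in which matter triality ($M_3$) is the remnant of a gauged flavor $\mathrm U(1)_X$ symmetry and a right-handed sneutrino condensate generates the Majorana masses. The known charge assignments need extra Higgs doublets, and none has the hypercharge normalization $5/3$ of gauge coupling unification. We solve the Green--Schwarz conditions for this normalization in closed form and find that the extra doublets can be removed altogether. The common denominator of the charges, in units of the flavon charge, must then be a multiple of nine, and nine is attained. If the charges are kept in thirds, one extra pair is necessary and sufficient. The gravitational and cubic anomalies also cancel without hidden matter, and they force one right-handed neutrino to decouple. We bound the heaviest sterile neutrino mass from below by the soft terms, and obtain the global minimum of the singlet potential exactly for a class of soft terms. In this vacuum, power counting with the smallest positive charge allowed by $M_3$ gives the observed size of the neutrino mass hierarchy. Explicit couplings reproduce the oscillation parameters at tree level for either ordering and any CP phase.
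\end{abstract}

\tableofcontents

%==================================================
\section{Introduction}

Supersymmetric extensions of the standard model (SM) need a symmetry that protects the proton. R-parity removes the renormalizable operators that violate baryon or lepton number, but allows those of dimension five. Discrete gauge symmetries offer alternatives \cite{IR,LT,LLM}. One of them is matter triality $M_3$, a $\mathbb Z_3$ symmetry which is anomaly free in the presence of three right-handed neutrinos (RHNs) $N_i$. It forbids baryon number violation up to dimension five. It also forbids Majorana masses, while allowing the coupling $N_iN_jN_k$.

The fermion mass hierarchies suggest an origin for such a symmetry. The $\mathrm U(1)_X$ of the Froggatt--Nielsen mechanism \cite{FN} may be gauged, with its anomalies canceled by the Green--Schwarz (GS) mechanism \cite{GS}. The GS conditions then relate the weak mixing angle to the fermion masses and the $\mu$-term \cite{Ibanez,BR,Nir}. Dreiner, Luhn, Murayama and Thormeier constructed models of this type whose remnant is matter parity, baryon triality or proton hexality \cite{DMT,DLMT1,DLMT2}. These have two Higgs doublets, the canonical normalization $k_Y/k_C=5/3$, and rational charges, often with large denominators.

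The case of $M_3$ was taken up by Hinata, who introduced extra Higgs doublets to avoid highly fractional charges \cite{H1} and then worked out the seesaw mechanism \cite{H2}. Ref.~\cite{H2} lists 180 charge assignments and fits the oscillation data with an example containing four extra pairs of doublets. To our knowledge it is the most complete treatment of this model, and it leaves several problems open. Every solution needs extra doublets, and none has $k_Y/k_C=5/3$. The gravitational and cubic anomalies are not imposed. The scalar potential is not minimized: the right-handed sneutrino vacuum expectation values (VEVs) are taken near the soft mass $\ms$, and the left-handed ones are set to zero.

Majorana masses from singlet VEVs at the soft scale have also been studied in other settings \cite{KO,LM,MS,Fidalgo,JP}. The form of the resulting seesaw matrix is known from these works, and Ref.~\cite{JP} minimizes the potential for a particular cubic superpotential. The additional feature of the $M_3$ model is that the size of the cubic coupling is fixed by the same charges that enter the anomalies.

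In this paper we settle the problems listed above, keeping the quark and charged lepton ansatz of Ref.~\cite{H2}. Following the method of Refs.~\cite{DMT,DLMT2}, we obtain all assignments with remnant $M_3$ and $k_Y/k_C=5/3$. They include models containing only the fields of the minimal supersymmetric standard model (MSSM), three RHNs and one flavon, in which every anomaly condition holds. We determine exactly how fractional the charges must be. We also minimize the singlet potential. The condensate turns out to scale inversely with the cubic coupling, which changes the dependence of the neutrino masses on the flavor charges.

Sec.~\ref{sec:model} treats the vacuum and the seesaw mechanism, and Sec.~\ref{sec:flavor} the flavor ansatz. In Sec.~\ref{sec:analysis} we solve the anomaly conditions and discuss the lepton observables. Sec.~\ref{sec:conclusion} concludes. The appendices contain the seesaw calculation, the anomaly coefficients and three explicit assignments.

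%==================================================
\section{Model}
\label{sec:model}

\subsection{Matter Triality and the Sneutrino Vacuum}
\label{sec:vacuum}

Under $M_3$ a superfield $\Phi$ is multiplied by $e^{2\pi i q_\Phi/3}$, with $q_\Phi$ given in Tab.~\ref{tb:M3}. The renormalizable superpotential is
\begin{align}
W&=y^u_{ij}U_iQ_jH_u+y^d_{ij}D_iQ_jH_d+y^e_{ij}E_iL_jH_d+y^\nu_{ij}N_iL_jH_u+\mu H_uH_d+W_N,\nonumber\\
W_N&=\tfrac16\kappa_{ijk}N_iN_jN_k .
\end{align}

\begin{table}[htb]
\centering
\caption{Matter triality charges and hypercharges of the left-chiral superfields.}
\label{tb:M3}
\begin{tabular}{c|cccccccc}\hline\hline
 & $Q$ & $U$ & $D$ & $L$ & $E$ & $N$ & $H_u$ & $H_d$\\ \hline
$q_\Phi$ & 0 & 2 & 1 & 1 & 0 & 1 & 1 & 2\\
$Y_\Phi$ & $1/6$ & $-2/3$ & $1/3$ & $-1/2$ & $1$ & $0$ & $1/2$ & $-1/2$\\ \hline\hline
\end{tabular}
\end{table}

Since $y^\nu$ will be of order $10^{-5}$ or less, we expand in it. At zeroth order the Higgs VEVs $v_u,v_d$ are those of the MSSM, with $v_u^2+v_d^2=(174\,\mathrm{GeV})^2$. The right-handed sneutrinos $\phi_i$ have a separate potential,
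\begin{equation}
V=\|F\|^2+\phi^\dagger m_N^2\phi+2\,\mathrm{Re}\,\mathcal T(\phi),\qquad F_i=\tfrac12\kappa_{ijk}\phi_j\phi_k ,
\label{eq:V}
\end{equation}
where $\mathcal T$ is the cubic soft term. At $\langle\phi\rangle=\bv$ the Majorana mass matrix is $(M_R)_{ij}=\kappa_{ijk}v_k$, and $F=M_R\bv/2$.

We first derive a bound valid for arbitrary couplings. Let $\bv\neq0$ be a local minimum, and put $f_4=\|M_R\bv\|^2/4$, $f_3=|\mathcal T(\bv)|$ and $f_2=\bv^\dagger m_N^2\bv$. Minimality with respect to the overall phase of $\bv$ gives $\mathcal T(\bv)=-f_3$. Hence $V(t\bv)=f_4t^4-2f_3t^3+f_2t^2$ for real $t$, and the conditions at $t=1$ are
\begin{equation}
2f_4+f_2=3f_3,\qquad 6f_4+f_2\ge 6f_3 .
\end{equation}
The first gives $f_2\ge-2f_4$. Eliminating $f_3$ from the second gives $f_2\le2f_4$, and thus $3f_3\le4f_4$. Therefore
\begin{equation}
\|M_R\bv\|^2\ \ge\ \max\left\{2\,|\bv^\dagger m_N^2\bv|,\ 3\,|\mathcal T(\bv)|\right\}.
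\label{eq:bound0}
\end{equation}
Let $m_{s3}$ be the largest singular value of $M_R$, and $\|\kappa\|$ the maximum of that quantity over unit vectors $\bv$. With $\tilde m^2=|f_2|/\|\bv\|^2$ we obtain
\begin{equation}
\|\kappa\|\,\|\bv\|\ \ge\ m_{s3}\ \ge\ \sqrt2\,\tilde m .
\label{eq:bound}
\end{equation}
A small cubic coupling thus produces a large condensate, and it does not make the heaviest sterile neutrino light. The estimate $\|\bv\|\sim\ms$ of Ref.~\cite{H2} requires the soft mass along $\bv$ to be tuned down to $\|\kappa\|\ms$.

Next we find the global minimum. Choose the third axis in the direction that maximizes $|W_N|$ on the unit sphere. Stationarity gives $\kappa_{331}=\kappa_{332}=0$, so that with $\chi=(\phi_1,\phi_2)$ and $\varphi=\phi_3$,
\begin{equation}
W_N=\frac{\kappa}{6}\left[\varphi^3+3\varphi\,\chi^TK\chi+C(\chi)\right],\qquad \kappa>0 .
\end{equation}
Here $C$ is an arbitrary cubic form, and $K$ is a symmetric matrix with operator norm $\|K\|$. We take $\mathcal T=-AW_N$ with $A>0$. We also take $m_N^2$ block diagonal, with entry $m_\varphi^2$ for $\varphi$ and lowest eigenvalue $m_\chi^2$ for $\chi$. Finally, we assume
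\begin{equation}
c_\varphi\equiv\frac{A^2}{9}-m_\varphi^2>0,\qquad
c_\chi\equiv m_\chi^2-\frac{A^2}{9}>8\|K\|\bar m^2,\qquad
\bar m\equiv\frac A3+\sqrt{c_\varphi}.
\label{eq:cond}
\end{equation}

We complete the square with $\sum_i\phi_iF_i=3W_N$, as for the familiar bound on $A$-terms \cite{FJR}, and drop the two squares containing $F_{1,2}$. With $G=\kappa\varphi^2/2-A\varphi^*/3$ this gives
\begin{equation}
V\ \ge\ \left|G+\frac\kappa2\chi^TK\chi\right|^2+c_\chi\|\chi\|^2-c_\varphi|\varphi|^2 ,
\label{eq:square}
\end{equation}
with equality at $\chi=0$. Consider any point where $V\le0$. There $c_\chi\|\chi\|^2\le c_\varphi|\varphi|^2$, so Eq.~\eqref{eq:cond} implies $|\chi^TK\chi|\le|\varphi|^2/8$. The first term of Eq.~\eqref{eq:square} is also at most $c_\varphi|\varphi|^2$, which gives $\frac7{16}\kappa|\varphi|\le\bar m$. In particular $\kappa|\varphi|<3\bar m$, and so $\kappa|G|<8\bar m^2$. Expanding the square, we find throughout this region
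\begin{equation}
V(\chi,\varphi)\ \ge\ V(0,\varphi)+\left(c_\chi-8\|K\|\bar m^2\right)\|\chi\|^2 .
\end{equation}
For $\kappa\varphi=re^{i\theta}$ one has $\kappa^2V(0,\varphi)=r^4/4-(A/3)r^3\cos3\theta+m_\varphi^2r^2$, whose minimum is negative because $c_\varphi>0$. The global minima of Eq.~\eqref{eq:V} are therefore exactly
\begin{equation}
\chi=0,\qquad \varphi=\frac{M}{\kappa},\qquad M=\frac12\left(A+\sqrt{A^2-8m_\varphi^2}\right),
\label{eq:vac}
\end{equation}
and its two images under $M_3$. The Majorana mass matrix is $M_R=M\,\mathrm{diag}(K,1)$, and $M$ does not depend on $\kappa$. The Hessian is positive definite, so a nearby minimum persists under small general changes of the soft terms.

\subsection{Seesaw Mechanism}

At first order in $y^\nu$ the condensate induces bilinear R-parity violation and left-handed sneutrino VEVs. Both contribute to the active neutrino masses at second order, so the latter cannot be dropped. For simplicity we take a universal left-handed sneutrino mass $m_L$, including its $D$-term, and trilinear soft couplings $A_\nu y^\nu$. Let $\by_i$ be the column vector with components $y^\nu_{ij}$. As shown in Appendix~\ref{app:seesaw},
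\begin{equation}
\meff=-\frac{v_u^2}{M}\Big[\sum_{a,b=1,2}\by_a(K^{-1})_{ab}\by_b^T+(1+R)\,\by_3\by_3^T\Big],
\qquad R=\frac{\zeta^2}{\kappa^2}\frac{M}{M_\lambda},
\label{eq:meff}
\end{equation}
where
\begin{equation}
\zeta=M\left[\frac{\cot\beta}{\mu}+\frac{\mu\cot\beta-A_\nu-M/2}{m_L^2}\right],\qquad
M_\lambda=\left(\frac{g'^2}{2M_1}+\frac{g^2}{2M_2}\right)^{-1}-\frac{2v_uv_d}{\mu}.
\label{eq:zeta}
\end{equation}
The term proportional to $R$ is the neutralino contribution. Eq.~\eqref{eq:meff} assumes that the Majorana masses exceed the Dirac masses. If $N_1$ has negligible masses of both kinds, it is omitted and the sum becomes $\by_2\by_2^T/K_{22}$.

%==================================================
\section{Froggatt--Nielsen Mechanism and Flavor Ansatz}
\label{sec:flavor}

We normalize the charge of the flavon $S$ to $X_S=-1$; the charges in Refs.~\cite{H1,H2} are three times ours. A superpotential operator of integer charge $j\ge0$ has a coefficient of order $\epsilon^j$, where $\epsilon=\langle S\rangle/M_{\mathrm{Pl}}\simeq0.2$. The flavon leaves $e^{2\pi iX}$ and hypercharge unbroken. The remnant is therefore $M_3$ precisely when
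\begin{equation}
X_\Phi\equiv\frac{\sigma}{3}q_\Phi+\alpha Y_\Phi\pmod 1,\qquad \sigma=\pm1,
\label{eq:remnant}
\end{equation}
for some real $\alpha$. The value of $\alpha$ drops out of every SM invariant operator, and $\sigma$ labels the two generators of $M_3$. Refs.~\cite{H1,H2} impose $\sigma=1$ and $\alpha=0$.

When the Yukawa operators and $H_uH_d$ have integer charges, Eq.~\eqref{eq:remnant} is equivalent to
\begin{equation}
X_{N_3}\equiv\frac\sigma3,\qquad 3X_{Q_3}+X_{L_3}\equiv\frac\sigma3\pmod1 .
\label{eq:M3cond}
\end{equation}
Necessity follows because both combinations have zero hypercharge. For sufficiency, take $\alpha=6X_{Q_3}$. Then $X-\alpha Y$ has the required fractional part on $Q$, $L$ and $N$. The neutrino Yukawa coupling fixes it on $H_u$, the $\mu$-term on $H_d$, and the other Yukawa couplings on $U$, $D$ and $E$.

\subsection{Quark and Charged Lepton Sector}

We write $y^f_{ij}\sim\epsilon^{n^f_{ij}}$ and use the ansatz of Refs.~\cite{DLMT1,H2}. Its diagonal exponents are
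\begin{equation}
n^u_{ii}=(8,4,0),\qquad n^d_{ii}=(4+x,\,2+x,\,x),\qquad n^e_{ii}=(4+z+x,\,2+x,\,x),
\end{equation}
and the quark mixings are $V_{us}\sim\epsilon^{1+y}$ and $V_{cb}\sim\epsilon^2$. Here $x=0,\dots,3$ fixes $\tan\beta\sim\epsilon^xm_t/m_b$, and $y,z=0,1$. The data prefer $y=0$ and $z=1$.

\subsection{Higgs Sector}

We require $X_{H_u}+X_{H_d}=-w$ with a positive integer $w$. Holomorphy then forbids a Planckian $\mu$-term, and the Giudice--Masiero mechanism \cite{GM} gives $\mu\sim\epsilon^w\ms$.

To compare with earlier work, we allow extra pairs $H_{ua},H_{da}$ with the $M_3$ charges $(2,1)$ used in Refs.~\cite{H1,H2}. This means that $X_{H_{ua}}+X_{L_3}$ and $X_{H_{da}}-X_{L_3}$ are integers. A pair has mass $\epsilon^{\Omega_a}M_{\mathrm{Pl}}$, where $\Omega_a=X_{H_{ua}}+X_{H_{da}}\ge0$, and we put $\Omega=\sum_a\Omega_a$. A model without extra pairs will be called \emph{minimal}.

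\subsection{Neutrino Sector}
\label{sec:nu}

The lepton sector is described by $\ell=X_{L_3}+X_{H_u}$ and the integers
\begin{equation}
n=X_{N_3}+\ell,\qquad p_a=X_{L_a}-X_{L_3},\qquad d_a=X_{N_a}-X_{N_3},\qquad \Delta=p_1+p_2 .
\end{equation}
We take $X_{N_3}>0$ and $d_1\ge d_2\ge0$, so that no cubic coupling is forbidden by holomorphy. Large lepton mixing suggests $2\ge p_1\ge p_2\ge0$. The general charges with these exponents are listed in Tab.~\ref{tb:ansatz}. They contain two further real parameters, $\bar Q$ and $h$, and the dependence on $h$ is the hypercharge shift $2hY$.

\begin{table}[htb]
\centering
\caption{The flavor charges before imposing anomaly cancellation, with $s=x+w$.}
\label{tb:ansatz}
\begin{tabular}{rl}\hline\hline
$X_{Q_i}=$ & $(3+y,\,2,\,0)+\bar Q+h/3$\\
$X_{U_i}=$ & $(5-y,\,2,\,0)-\bar Q-4h/3$\\
$X_{D_i}=$ & $(1-y,\,0,\,0)+s-\bar Q+2h/3$\\
$X_{L_i}=$ & $(p_1,\,p_2,\,0)+\ell-h$\\
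$X_{E_i}=$ & $(4+z-p_1,\,2-p_2,\,0)+s-\ell+2h$\\
$X_{N_i}=$ & $(d_1,\,d_2,\,0)+n-\ell$\\
$(X_{H_u},X_{H_d})=$ & $(h,\,-w-h)$\\ \hline\hline
\end{tabular}
\end{table}

The basis of Sec.~\ref{sec:vacuum} differs from the charge basis by angles of order $\epsilon^{d_a}$, which preserve the power counting. Thus $\kappa\sim\epsilon^{3X_{N_3}}$, $K_{ab}\sim\epsilon^{d_a+d_b}$ and $M\sim\ms$. The $d_a$ cancel in Eq.~\eqref{eq:meff}. For $\zeta\sim1$ and $M_{1,2}\sim M$ we find
\begin{equation}
m_2\sim\frac{v_u^2}{M}\epsilon^{2n+2p_2},\qquad
\frac{m_3}{m_2}\sim(1+R)\,\epsilon^{-2p_2},\qquad
R\sim\frac{g^2+g'^2}{2}\,\epsilon^{-6X_{N_3}} .
\label{eq:R}
\end{equation}
Matter triality allows $X_{N_3}=\frac13,\frac23,\frac43,\dots$, for which $R\sim7,\ 170,\ 10^5,\dots$. The observed ratio for the normal hierarchy (NH) is $m_3/m_2\simeq5.8$. It points to
\begin{equation}
X_{N_3}=\tfrac13,\qquad \sigma=1,\qquad p_2=0 .
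\label{eq:select}
\end{equation}
The mild neutrino hierarchy is then a squared gauge coupling divided by $\epsilon^2$. Note that $R$ grows with $X_{N_3}$, whereas it decreases if the condensate is held at $\ms$ as in Ref.~\cite{H2}. Eq.~\eqref{eq:select} is an order-of-magnitude preference at tree level. We use it to choose examples, and the classification below does not rely on it.

%==================================================
\section{Analytic Solutions}
\label{sec:analysis}

\subsection{Anomaly Cancellation and Flavor Ansatz}

With the coefficients defined in Appendix~\ref{app:anomaly}, the GS conditions read \cite{DMT}
\begin{equation}
\frac{\An_{CCX}}{k_C}=\frac{\An_{WWX}}{k_W}=\frac{\An_{YYX}}{k_Y}=\frac{2\,\Tr X^3}{3k_X}=\frac{\Tr X}{12},
\qquad \An_{YXX}=0 .
\label{eq:GS}
\end{equation}
The levels $k_W=k_C$ are positive integers, and $k_X>0$ is the normalization of the $\mathrm U(1)_X$ coupling. We begin with the conditions that involve the SM gauge fields.

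The ansatz gives
\begin{equation}
\An_{CCX}=3(6+s),\qquad \An_{YYX}+\An_{WWX}-\tfrac83\An_{CCX}=2(z-w+\Omega).
\label{eq:linear}
\end{equation}
The second identity is the determinant relation of Refs.~\cite{BR,Nir}, with the extra doublets included. Using $\An_{WWX}=\An_{CCX}$, we obtain
\begin{equation}
\frac{k_Y}{k_C}=\frac53+\frac{2(z-w+\Omega)}{3(6+s)} .
\label{eq:kY}
\end{equation}

This formula shows why the canonical value was not found before. In Refs.~\cite{H1,H2} the non-Abelian coefficients are $2\,\Tr T_3^2X$, while the hypercharge coefficient is $\Tr Y^2X$. The $k_Y$ tabulated there is therefore half of the quantity that equals $5/3$ in $\mathrm{SU}(5)$. For example, solutions No.~1, 4 and 18 of Ref.~\cite{H2} have $(x,z,w,\Omega)=(0,0,3,13)$, $(0,1,3,8)$ and $(0,1,6,11)$. Eq.~\eqref{eq:kY} gives $65/27$, $19/9$ and $2$, twice the listed values. The canonical value corresponds to $5/6$ in that convention, below the range that was scanned.

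We now set $k_Y/k_C=5/3$. Eq.~\eqref{eq:kY} and $\An_{WWX}=\An_{CCX}$ are then equivalent to
\begin{equation}
\Omega=w-z,\qquad 9\bar Q=3(1+s-y-\ell)+z-\Delta .
\label{eq:sol1}
\end{equation}
Since $3X_{Q_3}+X_{L_3}=3\bar Q+\ell$, the conditions \eqref{eq:M3cond} for matter triality become
\begin{equation}
3\ell\equiv-\sigma,\qquad z-\Delta\equiv\sigma\pmod3 .
\label{eq:sol2}
\end{equation}
The remaining anomaly is linear in $h$. Appendix~\ref{app:anomaly} gives
\begin{align}
\tfrac12\An_{YXX}={}&5(6+s)h+2s^2+\left(12+\tfrac23z\right)s+6(y+z-1)-(12+z+2s)\ell\nonumber\\
&-\tfrac23(6+s)\Delta-(2+z)p_1+\tfrac12\left(z^2-w^2+\bar\Xi\right),
\label{eq:sol3}
\end{align}
where $\bar\Xi=\sum_a\Omega_a(X_{H_{ua}}-X_{H_{da}}-2h)$ is invariant under hypercharge shifts. The coefficient of $h$ never vanishes. Hence \emph{every choice of parameters obeying Eqs.~\eqref{eq:sol1} and \eqref{eq:sol2} gives exactly one solution, and there are no others.} No restriction on the size of the charges has been made.

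For a minimal model $\Omega=\bar\Xi=0$. Since $w\ge1$ and $z\le1$, minimal models exist if and only if
\begin{equation}
w=z=1,\qquad 3\ell\equiv-\sigma,\qquad\Delta\equiv1-\sigma\pmod3 ,
\label{eq:minimal}
\end{equation}
and their Higgs charge is
\begin{equation}
h=\frac{(13+2s)\ell-2s^2-\frac{38}{3}s-6y+3p_1}{5(6+s)}+\frac{2\Delta}{15}.
\label{eq:h}
\end{equation}
The anomalies thus select the preferred ratio $m_e/m_\tau\sim\epsilon^5$ and give $\mu\sim\epsilon\,\ms$. They exclude the pattern $(p_1,p_2)=(1,0)$ used in the main example of Ref.~\cite{H2}. In the range of Sec.~\ref{sec:nu}, Eqs.~\eqref{eq:select} and \eqref{eq:minimal} leave only $p_1=p_2=0$, that is, lepton doublets of equal charge as in neutrino anarchy \cite{HMW}.

Let us next ask how fractional the charges must be. Suppose their least common denominator is not divisible by nine. Then each $3X_\Phi$ has a denominator prime to three and can be reduced modulo three. Eq.~\eqref{eq:M3cond} gives $3X_{L_3}\equiv\sigma$. It follows that
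\begin{equation}
3h\equiv\sigma,\qquad 3X_{H_{ua}}\equiv-\sigma,\qquad 3X_{H_{da}}\equiv\sigma,\qquad \tfrac32\bar\Xi\equiv\sigma\Omega\pmod 3 .
\end{equation}
Multiplying Eq.~\eqref{eq:sol3} by three and using Eqs.~\eqref{eq:sol1} and \eqref{eq:sol2}, we find
\begin{equation}
\tfrac32\An_{YXX}\equiv s\left[4\sigma+2(z-\Delta)\right]+\sigma(z+\Omega)\equiv\sigma w\pmod3 .
\end{equation}
So $w$ must be a multiple of three, in line with the remark in Ref.~\cite{H1} that only $w=3,6$ occur. This contradicts Eq.~\eqref{eq:minimal}, and we reach two sharp conclusions.
\begin{itemize}
\item In a minimal model the common denominator of the charges is a multiple of nine. Model I of Appendix~\ref{app:charges} attains nine.
\item With charges in thirds, as in Refs.~\cite{H1,H2}, at least one extra pair is needed. Model III has exactly one. It has $\alpha=0$ and the same Yukawa exponents for quarks, charged leptons and $N_3$ as solution No.~4 of Ref.~\cite{H2}.
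\end{itemize}

Finally we impose the last two equalities in the chain \eqref{eq:GS}, with no $X$-charged hidden matter. Ref.~\cite{DLMT2} did the same for proton hexality. By Eq.~\eqref{eq:trX}, the gravitational condition is
\begin{equation}
3n+\Delta+d_1+d_2=13+z+12(6+s)\left(\frac{3}{k_C}-1\right).
\label{eq:grav}
\end{equation}
It fixes $d_1+d_2$, which is free in Ref.~\cite{H2}. For $n\ge5$ and $\Delta\ge0$, only $k_C=1$ and $k_C=2$ are possible. The cubic condition determines $k_X$ and requires only $\Tr X^3>0$. All three models of Appendix~\ref{app:charges} satisfy the whole of Eq.~\eqref{eq:GS}.

\subsection{Observables in the Lepton Sector}

We use the minimal Models I and II, which have $X_{N_3}=1/3$ and $p_1=p_2=0$. For $z=1$, the Fayet--Iliopoulos term gives $0.186\le\epsilon\le0.222$ in this class of models \cite{DLMT2}, and we set $\epsilon=0.2$. We choose
\begin{gather}
\kappa=\epsilon,\qquad K_{22}=\epsilon^{2d_2},\qquad A=M/2,\qquad m_\varphi^2=-M^2/4,\qquad m_\chi^2\ge M^2,\nonumber\\
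M_1=M_2=m_L=M,\qquad \mu=\epsilon M,\qquad A_\nu=(5.2\cot\beta-1.5)M .
\end{gather}
The other singlet couplings are arbitrary, of the size set by the charges. Eq.~\eqref{eq:cond} holds for $\|K\|<1/4$, which is amply satisfied, so the singlets sit at the global minimum \eqref{eq:vac}. Eq.~\eqref{eq:zeta} gives $\zeta=1$, and $g^2+g'^2=0.55$ gives $R=6.9$.

We take $M=500\,\mathrm{TeV}$ in Model I ($n=7$) and $M=20\,\mathrm{TeV}$ in Model II ($n=8$). With $v_u\simeq174\,\mathrm{GeV}$, both have
\begin{equation}
m_0\equiv v_u^2\epsilon^{2n}/M=9.9\,\mathrm{meV},\qquad m_{s2}=M\epsilon^{2d_2}=1.3\,\mathrm{GeV},\qquad m_{s3}=M .
\end{equation}
The Dirac mass of $N_1$ is below $10^{-14}\,\mathrm{eV}$ and its Majorana mass is smaller still, so we omit it.

The three $L_i$ have equal charges, so we may work in the charged lepton mass basis. Let $\bu_i$ be the columns of the lepton mixing matrix, including all phases. Set $(I,J)=(3,2)$ for NH and $(I,J)=(1,2)$ for the inverted hierarchy (IH). Following the idea of Ref.~\cite{CI}, we invert the seesaw formula by taking
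\begin{equation}
\by_3=i\gamma_3\,\epsilon^{n}\,\bu_I^*,\qquad \by_2=i\gamma_2\,\epsilon^{n+d_2}\,\bu_J^*,\qquad
\gamma_3^2=\frac{m_I}{(1+R)m_0},\qquad \gamma_2^2=\frac{m_J}{m_0}.
\label{eq:fit}
\end{equation}
Eq.~\eqref{eq:meff} becomes $\meff=m_I\bu_I^*\bu_I^\dagger+m_J\bu_J^*\bu_J^\dagger$, which has the prescribed masses, angles and phases.

It remains to check that the coefficients of the powers of $\epsilon$ have a reasonable size. For a direct comparison we use the data \cite{NuFIT} as quoted in Ref.~\cite{H2}. For NH (IH) these are $\sin^2\theta_{12}=0.304$, $\sin^2\theta_{13}=0.0222$ $(0.0224)$ and $\sin^2\theta_{23}=0.573$ $(0.578)$. For any Dirac phase, the moduli of the entries of $\bu_1$, $\bu_2$ and $\bu_3$ then lie in $[0.26,0.83]$, $[0.47,0.69]$ and $[0.148,0.76]$, respectively. Tab.~\ref{tb:fit} shows the result.

\begin{table}[htb]
\centering
\caption{Coefficients of the neutrino Yukawa couplings in Models I and II. The last column covers all values of the CP phases.}
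\label{tb:fit}
\begin{tabular}{c|ccccc}\hline\hline
 & $m_I$ [meV] & $m_J$ [meV] & $\gamma_3$ & $\gamma_2$ & moduli of the six coefficients\\ \hline
NH & 50.1 & 8.61 & 0.80 & 0.93 & $0.12$--$0.64$\\
IH & 49.2 & 50.0 & 0.79 & 2.24 & $0.21$--$1.55$\\ \hline\hline
\end{tabular}
\end{table}

These ranges are comparable to the range $0.13$--$1.98$ of the fit in Ref.~\cite{H2}. For NH, $\gamma_2\simeq\gamma_3$, so the mass ratio comes from $R$. For IH, the near degeneracy of $m_1$ and $m_2$ must be arranged by hand. The mixing parameters are fitted rather than predicted. We allow complex couplings, whereas Ref.~\cite{H2} uses real couplings with complex VEVs and finds $\chi^2\simeq15$ for IH because of the CP phase.

\subsection{Phenomenological Implications}

\subsubsection{Sterile neutrino spectrum}

Consider a minimal model without $X$-charged hidden matter, with $5\le n\le9$, $0\le\Delta\le3$ and $M\lesssim10^3\,\mathrm{TeV}$. Requiring $m_{s2}\gtrsim1\,\mathrm{eV}$, so that $N_2$ takes part in the seesaw, gives $d_2\le10$. The right-hand side of Eq.~\eqref{eq:grav} is at least 56, and hence
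\begin{equation}
n+d_1\ \ge\ 56-2n-\Delta-d_2\ \ge\ 25 .
\end{equation}
The Dirac mass of $N_1$ is then at most of order $v_u\epsilon^{25}\sim10^{-6}\,\mathrm{eV}$, and its Majorana mass is smaller. The gravitational anomaly thus leaves only two RHNs in the seesaw. With the soft terms assumed in Eq.~\eqref{eq:meff}, the lightest active neutrino is practically massless at tree level, and $\sum_im_i\simeq0.059\,\mathrm{eV}$ for NH.

The state $N_2$ mixes with the active neutrinos through $\Theta=v_u\by_2/m_{s2}$, where we take $K_{22}>0$. The matrix $\meff$ differs from $-m_{s2}\Theta\Theta^T$ by a matrix of rank one. Its second largest singular value is therefore at most $m_{s2}\|\Theta\|^2$, so
\begin{equation}
m_{s2}\|\Theta\|^2\ \ge\ 8.6\,\mathrm{meV}\quad(\mathrm{NH}),\qquad
m_{s2}\|\Theta\|^2\ \ge\ 49\,\mathrm{meV}\quad(\mathrm{IH}).
\end{equation}
Our examples have $\|\Theta\|^2\simeq7\times10^{-12}$ for NH and $4\times10^{-11}$ for IH. For a keV mass the mixing is far too large for dark matter \cite{Boyarsky}, so the negative conclusion of Ref.~\cite{H2} on this point stands.

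\subsubsection{Neutrinoless double beta decay}

Sterile exchange is suppressed by $f_\beta=\Lambda_\beta^2/(m_{s2}^2+\Lambda_\beta^2)$, with $\Lambda_\beta\simeq200\,\mathrm{MeV}$. Eq.~\eqref{eq:fit} gives $m_{s2}\Theta_e^{*2}=-m_J(\bu_J)_e^2$, and therefore
\begin{equation}
|m_{ee}|=\left|m_I(\bu_I)_e^2+(1-f_\beta)\,m_J(\bu_J)_e^2\right| .
\end{equation}
A light $N_2$ cancels part of the active contribution, as is usual in seesaw models \cite{Blennow}. For any $d_2$ in the seesaw regime, these couplings give $|m_{ee}|\le3.7\,\mathrm{meV}$ for NH and $|m_{ee}|\le49\,\mathrm{meV}$ for IH.

%==================================================
\section{Conclusion}
\label{sec:conclusion}

Matter triality can descend from a gauged flavor symmetry with two Higgs doublets and the canonical hypercharge normalization. Within the standard Yukawa ansatz, Eqs.~\eqref{eq:sol1}--\eqref{eq:sol3} give all assignments with this normalization. The minimal models need a common denominator divisible by nine, while charges in thirds need one extra pair of doublets, and both limits are attained. The gravitational and cubic anomalies cancel without further fields, at the price of a large charge for one RHN, which then decouples.

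The heaviest sterile neutrino is tied to the soft scale by Eq.~\eqref{eq:bound}, whatever the flavor charges. Under the conditions \eqref{eq:cond} we found the global minimum of the singlet potential. In this vacuum the charge $X_{N_3}=1/3$ gives a neutrino mass hierarchy of the observed size, and explicit couplings reproduce the oscillation parameters.

Like Ref.~\cite{H2}, our treatment of the vacuum and the neutrino masses is at tree level. The statement about the global minimum concerns the renormalizable singlet potential, and it does not cover charge- or color-breaking directions. We have assumed the form of the soft terms. Their origin, their flavor violation, and the cosmology of the spontaneous breaking of $M_3$ remain to be studied.

%==================================================
\appendix
\section{The Seesaw Matrix}
\label{app:seesaw}

We adapt the standard calculation \cite{Barbier,MS,Fidalgo} to the vacuum \eqref{eq:vac}. Our sign convention is $W\supset y^\nu_{ij}N_i\nu_jH_u^0-\mu H_u^0H_d^0$, with $\mu$, $v_u$ and $v_d$ real. Put $\mu_j=y^\nu_{3j}M/\kappa$. Terms linear in $\tilde\nu_j$ come from the soft coupling, from $|F_{N_3}|^2$ with $\langle F_3\rangle=M^2/2\kappa$, and from $|F_{H_u}|^2$. Together they give
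\begin{equation}
V\supset m_L^2|\tilde\nu_j|^2+\left[\left(A_\nu v_u+\tfrac12Mv_u-\mu v_d\right)\mu_j\tilde\nu_j+\mathrm{c.c.}\right],
\end{equation}
so that $\langle\tilde\nu_j\rangle^*=\mu_j(\mu v_d-A_\nu v_u-Mv_u/2)/m_L^2$.

The gauginos $(\tilde B,\tilde W^0)$ couple to $v_d\tilde H_d^0-v_u\tilde H_u^0+\langle\tilde\nu_j\rangle^*\nu_j$ with strengths $\mathbf g=(-g',g)^T/\sqrt2$. The shift $\tilde H_d^0\to\tilde H_d^0+\mu_j\nu_j/\mu$ removes the neutrino--higgsino mass. It leaves the neutrino--gaugino mixing $\mathbf g\,\xi_j$, where
\begin{equation}
\xi_j=\langle\tilde\nu_j\rangle^*+\frac{v_d}{\mu}\mu_j=\frac{v_u\zeta}{\kappa}\,y^\nu_{3j}.
\end{equation}
Eliminating the higgsinos turns the gaugino mass matrix into
\begin{equation}
\mathcal M=\mathrm{diag}(M_1,M_2)-\frac{2v_uv_d}{\mu}\,\mathbf g\mathbf g^T,\qquad \mathbf g^T\mathcal M^{-1}\mathbf g=\frac1{M_\lambda}.
\end{equation}
The RHN--higgsino mixing is of second order in $y^\nu$ and affects $\meff$ only at fourth order. Hence $\meff=-v_u^2\,y^{\nu T}M_R^{-1}y^\nu-\xi\xi^T/M_\lambda$, which is Eq.~\eqref{eq:meff}.

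\section{Anomaly Coefficients}
\label{app:anomaly}

We normalize all three linear anomalies as $2\,\Tr T^2X$, where $T$ is $Y$ or a non-Abelian generator with $\tr T^2=1/2$ in the fundamental representation:
\begin{align}
\An_{CCX}&=\textstyle\sum_i\left(2X_{Q_i}+X_{U_i}+X_{D_i}\right),\nonumber\\
\An_{WWX}&=\textstyle\sum_i\left(3X_{Q_i}+X_{L_i}\right)-w+\Omega,\nonumber\\
\An_{YYX}&=\textstyle\sum_i\left(\frac13X_{Q_i}+\frac83X_{U_i}+\frac23X_{D_i}+X_{L_i}+2X_{E_i}\right)-w+\Omega,\nonumber\\
\An_{YXX}&=\textstyle\sum_i\left(X_{Q_i}^2-2X_{U_i}^2+X_{D_i}^2-X_{L_i}^2+X_{E_i}^2\right)+\sum\left(X_{H_u}^2-X_{H_d}^2\right).
\label{eq:coeff}
\end{align}
The last sum runs over all Higgs pairs. Thus $\An_{CCX}=\tr n^u+\tr n^d+3w$, and the second combination in Eq.~\eqref{eq:linear} equals $2(\tr n^e-\tr n^d-w+\Omega)$. From Tab.~\ref{tb:ansatz},
\begin{equation}
\An_{WWX}=9\bar Q+15+3y+3\ell+\Delta-w+\Omega ,
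\end{equation}
which leads to Eq.~\eqref{eq:sol1}.

The linear anomalies do not depend on $h$, because hypercharge is anomaly free. For the same reason $\An_{YXX}=\Tr YX^2$ obeys
\begin{equation}
\An_{YXX}=\An_{YXX}\big|_{h=0}+2h\,\An_{YYX},
\end{equation}
with $\An_{YYX}=5(6+s)$ for the canonical normalization. At $h=0$ the Higgs fields contribute $-w^2+\bar\Xi$, and
\begin{align}
\textstyle\sum_i\left(X_{Q_i}^2-2X_{U_i}^2+X_{D_i}^2\right)={}&6\bar Q(6-s)+3s^2+2s(1-y)+24y-44,\\
\textstyle\sum_i\left(X_{E_i}^2-X_{L_i}^2\right)={}&3s^2+2(6+z)s+z^2+8z+20\nonumber\\
&-2(6+z+3s)\ell-2(2+s)\Delta-2(2+z)p_1 .
\end{align}
Adding these and inserting $\bar Q$ from Eq.~\eqref{eq:sol1} gives Eq.~\eqref{eq:sol3}. Its special case \eqref{eq:h} agrees with the Higgs charge in Table~1 of Ref.~\cite{DLMT2}, once the integrality conditions for proton hexality are dropped there.

The gravitational anomaly, including the flavon, is
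\begin{equation}
\Tr X=3\An_{CCX}+\left(\tr n^e+\tr n^\nu+3w\right)+2(\Omega-w)-1=4\An_{CCX}+\tr n^\nu-13-z ,
\label{eq:trX}
\end{equation}
where we used $\Omega=w-z$. Here $\tr n^\nu=3n+\Delta+d_1+d_2$.

\section{Flavor Charge Assignments}
\label{app:charges}

Tab.~\ref{tb:models} gives three solutions. All have $y=0$, $z=1$, $\sigma=1$, $X_{N_3}=1/3$ and $k_Y/k_C=5/3$. The charges are rescaled to integers, and the anomalies are quoted for the rescaled charges.

\begin{table}[htb]
\centering
\caption{Charge assignments satisfying all of Eq.~\eqref{eq:GS}, with $k_C=2$.}
\label{tb:models}
\begin{tabular}{c|ccc}\hline\hline
 & Model I & Model II & Model III\\ \hline
$(x,w,n)$ & $(1,1,7)$ & $(0,1,8)$ & $(0,3,9)$\\
$(p_1,p_2)$ & $(0,0)$ & $(0,0)$ & $(2,1)$\\
$(d_1,d_2)$ & $(37,4)$ & $(29,3)$ & $(35,3)$\\ \hline
$S$ & $-9$ & $-45$ & $-3$\\
$Q_i$ & $(23,14,-4)$ & $(98,53,-37)$ & $(9,6,0)$\\
$U_i$ & $(31,4,-14)$ & $(133,-2,-92)$ & $(-1,-10,-16)$\\
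$D_i$ & $(49,40,40)$ & $(256,211,211)$ & $(28,25,25)$\\
$L_i$ & $(42,42,42)$ & $(216,216,216)$ & $(16,13,10)$\\
$E_i$ & $(39,12,-6)$ & $(183,48,-42)$ & $(24,18,15)$\\
$N_i$ & $(336,39,3)$ & $(1320,150,15)$ & $(106,10,1)$\\
$(H_u,H_d)$ & $(18,-27)$ & $(129,-174)$ & $(16,-25)$\\
extra pair & none & none & $(-136,142)$\\ \hline
$\An_{CCX}=\An_{WWX}$ & $216$ & $945$ & $81$\\
$\An_{YYX}$ & $360$ & $1575$ & $135$\\
$\Tr X$ & $1296$ & $5670$ & $486$\\ \hline\hline
\end{tabular}
\end{table}

The contributions to $\An_{YXX}$, in the order of Eq.~\eqref{eq:coeff}, are
\begin{align*}
\text{I}:&\quad 741-2346+5601-5292+1701-405=0,\\
\text{II}:&\quad 13782-52314+154578-139968+37557-13635=0,\\
\text{III}:&\quad 117-714+2034-525+1125-369-1668=0 .
\end{align*}
In each model $X_{N_1}^3$ alone exceeds the negative contributions of the MSSM fields and the flavon to $\Tr X^3$, and the extra pair of Model III contributes positively. Hence $k_X>0$. That pair has mass $\epsilon^2M_{\mathrm{Pl}}\simeq10^{17}\,\mathrm{GeV}$, so it does not affect the running below the unification scale.

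For level $k_C=1$, it suffices to increase $d_1$ by $18(6+s)$. If the gravitational and cubic anomalies are left to a hidden sector, as in Refs.~\cite{H1,H2}, then $d_1$ and $d_2$ are free and the other charges are unchanged.

\end{document}
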